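\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{lmodern}
\usepackage[hmargin=2.6cm,vmargin=2.5cm,footskip=1cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{propo}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}
\title[Optimal Wiman--Valiron inequalities in the unit disk]{Optimal Wiman--Valiron inequalities in the unit disk\\
and the sharp size of their exceptional sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $M$ and $\mu$ be the maximum modulus and the maximum term of a power series with unbounded coefficients in the unit disk, and let $\Phi$ be positive and nondecreasing.
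We prove that $(1-t)M=o(\mu\,\Phi(\log\mu))$ outside a set of radii $t$ of finite logarithmic measure if $\int^\infty \mathrm dy/(\sqrt y\,\Phi(y))$ converges, and that otherwise the estimate can fail at all radii near $1$.
This strengthens a theorem of Maci\'a and decides the two endpoint cases that he left open.
We also determine, with the sharp asymptotic constant, the largest logarithmic measure that the exceptional set can have: it is the travel time of a solution of $y''+y'=g(y)$, where $\Gamma(g+1)(e/g)^g=\Phi$.
Best possible density theorems for functions of finite order follow.
Finally, we prove a mean-square inequality with no exceptional set and with the best constant $2\pi$.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Throughout, $f(z)=\sum_{k\geq0}a_kz^k$ is analytic in the unit disk $\D$ and not identically zero. For $0<t<1$ we put
\[
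M(f,t)=\max_{|z|=t}|f(z)|,\qquad \mu(f,t)=\max_{k\geq0}|a_k|t^k,\qquad A(t)=\frac{\mu(f,t)}{1-t}.
\]
As $t\uparrow1$, the maximum term $\mu(f,t)$ increases to $\sup_k|a_k|$. If this supremum is finite, then $M(f,t)\leq(1+o(1))A(t)$. The Wiman--Valiron problem in the disk is to bound $M(f,t)/A(t)$, for most radii, when the coefficients are unbounded. A set $E\subset(0,1)$ of discarded radii is measured by its logarithmic measure or by its upper logarithmic density, which are
\[
\ell(E)=\int_E\frac{\dd t}{1-t}\qquad\text{and}\qquad \limsup_{r\uparrow1}\frac{\ell(E\cap(0,r])}{\log(1/(1-r))}.
\]

K\"ov\'ari \cite{Kovari} carried the probabilistic method of Rosenbloom \cite{Rosenbloom} over to the disk, with exceptional sets of logarithmic density zero. Sule\u\i manov \cite{Suleimanov} and Skaskiv and Kuryliak \cite{SK} gave estimates with $\ell(E)<\infty$, at the price of extra factors depending on $t$. Fenton and Strumia \cite{FS} obtained the leading factor $\sqrt{\log\mu(f,t)}$, again with an extra factor, outside a set of final density zero. These results are surveyed by Grosse-Erdmann \cite{GE}.
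\smallskip

The closest earlier result is due to Maci\'a \cite[Thm~1.1]{Macia}, who answered \cite[Question~2.6]{GE}. Write $\log_j$ for the $j$-th iterate of the logarithm. He proved that, for unbounded $f$, $n\geq2$ and $\delta>0$,
\begin{equation}\label{eq:macia}
M(f,t)\leq C\,A(t)\bigl(\log A(t)\bigr)^{1/2}\Biggl(\prod_{j=2}^{n-1}\log_jA(t)\Biggr)\bigl(\log_nA(t)\bigr)^{1+\delta}
\end{equation}
outside a set of finite logarithmic measure, with $C=64\sqrt3$. More generally, \cite[Thm~3.5]{Macia} bounds $M(f,t)/A(t)$ by a multiple of $\sqrt y\,L(y)$, where $y=\log A(t)$, for continuous nondecreasing $L$ with $\int^\infty \mathrm dy/(yL(y))<\infty$ and $L(2yL(y))=O(L(y))$. It is left undecided in \cite[Remark~5.2]{Macia} whether one may take $\delta=0$, or even $L\equiv1$, and whether the size of the exceptional set is optimal. We settle these questions.

\begin{theo}\label{thm:test}
Let $\Phi$ be positive and nondecreasing on $[y_0,\infty)$, where $y_0\geq1$, and consider
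\begin{equation}\label{eq:test}
\int_{y_0}^\infty\frac{\dd y}{\sqrt y\,\Phi(y)}.
\end{equation}
\begin{enumerate}
\item[(a)] If \eqref{eq:test} converges, then for every $f$ with unbounded coefficients there is a set $E$ with $\ell(E)<\infty$ such that
\[
M(f,t)=o\bigl(A(t)\,\Phi(\log\mu(f,t))\bigr),\qquad\text{as } t\uparrow1,\ t\notin E.
\]
\item[(b)] If \eqref{eq:test} diverges, then for every positive nondecreasing function $\omega$ on $(0,1)$ there is an $f$ with positive unbounded coefficients such that
\[
M(f,t)\geq\omega(t)\,A(t)\,\Phi(\log A(t)),\qquad\text{for all $t$ sufficiently close to $1$.}
\]
\end{enumerate}
\end{theo}

Part (a) replaces $\log A(t)$ in \eqref{eq:macia} by $\log\mu(f,t)$, which may grow arbitrarily slowly, and it needs no regularity of $\Phi$. Part (b) shows that both endpoint versions of \eqref{eq:macia} are false. They remain false if one inserts any nondecreasing factor depending on $t$ alone and asks for the inequality only along a sequence of radii tending to $1$.
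\smallskip

Part (a) comes from the solution of an extremal problem for the exceptional set. Put
\[
\Lambda(\alpha)=\Gamma(\alpha+1)\Bigl(\frac e\alpha\Bigr)^{\alpha},\qquad\alpha>0.
\]
This is the limit of $M(f,t)/A(t)$ for $f(z)=\sum k^\alpha z^k$. The function $\Lambda$ increases from $1$ to $\infty$, see Lemma~\ref{lem:gamma}, and $\Lambda(\alpha)\sim\sqrt{2\pi\alpha}$ as $\alpha\to\infty$. Hence every continuous nondecreasing $\Phi>1$ on $[a,\infty)$ has the form $\Lambda\circ g$ with $g$ continuous, positive and nondecreasing. For $a<b\leq\infty$ define
\[
S_g(a,b)=\sup_f\ \ell\Bigl(\bigl\{t: a\leq\log\mu(f,t)<b,\ \ M(f,t)>A(t)\,\Lambda\bigl(g(\log\mu(f,t))\bigr)\bigr\}\Bigr).
\]
Let $T_g(a,b)$ be the time at which the solution of
\begin{equation}\label{eq:ode}
y''+y'=g(y),\qquad y(0)=a,\qquad y'(0)=0,
\end{equation}
reaches $b$. In particular, $T_g(a,\infty)\in(0,\infty]$ is its lifespan.

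\begin{theo}\label{thm:size}
Let $g$ be continuous, positive and nondecreasing on $[a,\infty)$. For all $a<b\leq\infty$ and $0<\eps\leq1$,
\begin{equation}\label{eq:size}
\frac{T_g(a,b)}{(1+\eps)^{3}}-\frac{120}{\eps^2\sqrt{g(a)}}\ \leq\ S_g(a,b)\ \leq\ (1+\eps)^2\,T_g(a,b)+\frac{120}{\eps^2\sqrt{g(a)}}.
\end{equation}
\end{theo}

Thus $S_g(a,b)$ and $T_g(a,b)$ are finite together, and their ratio tends to $1$, uniformly in all the data, as $T_g(a,b)\sqrt{g(a)}\to\infty$. For iterated logarithms the result is the following.

\begin{coro}\label{cor:iterated}
Fix $n\geq2$, $\delta>0$ and any $C>0$. For large $Y$, let $E_f(Y)$ be the set of radii $t$ with $\mu(f,t)\geq Y$ at which the inequality
\[
M(f,t)\leq C\,\frac{\mu(f,t)}{1-t}\bigl(\log\mu(f,t)\bigr)^{1/2}\Biggl(\prod_{j=2}^{n-1}\log_j\mu(f,t)\Biggr)\bigl(\log_n\mu(f,t)\bigr)^{1+\delta}
\]
fails. Then
\[
\sup_f\ \ell(E_f(Y))\sim\frac{\sqrt{2\pi}}{C\,\delta\,(\log_nY)^{\delta}},\qquad\text{as } Y\to\infty.
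\]
\end{coro}

Theorem~\ref{thm:size} also applies when \eqref{eq:test} diverges. It shows what remains of the endpoint $L\equiv1$ under a growth restriction.

\begin{coro}\label{cor:density}
Let $0\leq\rho<\beta$.
\begin{enumerate}
\item[(a)] If $\log\mu(f,t)\leq(\rho+o(1))\log\frac1{1-t}$ as $t\uparrow1$, then $M(f,t)\leq\Lambda(\beta)A(t)$ outside a set of upper logarithmic density at most $\rho/\beta$.
\item[(b)] If the coefficients are unbounded and $\log_2\mu(f,t)\leq(\rho+o(1))\log\frac1{1-t}$ as $t\uparrow1$, then
\[
M(f,t)\leq\sqrt{2\pi\beta(\beta+1)}\;A(t)\sqrt{\log\mu(f,t)}
\]
outside a set of upper logarithmic density at most $\rho/\beta$.
\end{enumerate}
In neither statement can $\rho/\beta$ be replaced by a smaller number.
\end{coro}

Our last result has no exceptional set and holds for entire functions as well. The central index $\nu(f,r)$ is the largest $k$ with $|a_k|r^k=\mu(f,r)$, and $y_+=\max\{y,0\}$.

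\begin{theo}\label{thm:square}
Let $f\not\equiv0$ be analytic in $|z|<R$, where $0<R\leq\infty$. For every $0<r<R$,
\begin{equation}\label{eq:square}
\int_0^r\left(\frac{M(f,t)}{\mu(f,t)}-\frac r{r-t}\right)_+^2\frac{\dd t}t\leq2\pi\,\nu(f,r).
\end{equation}
The constant $2\pi$ is best possible.
\end{theo}

Several of our ingredients have precedents. The variable $x=-\log(-\log t)$, and the observation that convexity in $\log t$ becomes $u''+u'\geq0$ in this variable, are taken from \cite{Macia}. Comparing the coefficients with those of a model series is the classical Wiman--Valiron method, see \cite{Hayman,FS}, and \cite{Fenton} for entire functions of restricted growth. The blow-up criterion in Lemma~\ref{lem:time} is that of Keller and Osserman \cite{Keller,Osserman}, and the same integral occurs as a sufficient condition in Sule\u\i manov's estimate, see \cite[Thm~1.4]{GE}. For entire functions, Hayman \cite[p.~334]{Hayman} showed that $\delta=0$ is not allowed. Bergweiler \cite{Bergweiler} proved an integral test for the size of Wiman--Valiron disks, and his examples, like ours, grow as prescribed by a differential equation.
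\smallskip

We do not use the variance bounds of \cite{Rosenbloom,Macia}, which lose a constant factor. We touch the graph of $\log\mu$ from above by solutions of $h''+h'=\alpha$. At a point of contact, $M/A$ is essentially at most $\Lambda(\alpha)$. Where there is no contact, the envelope of the touching curves solves $u''+u'=\alpha$. Taking $\alpha$ close to $g(\log\mu)$, we find that the envelope climbs essentially as fast as the solution of \eqref{eq:ode} while it crosses the exceptional set. The argument can be reversed by a Legendre transform, and this gives the examples.
\smallskip

Section~\ref{sec:contact} contains the two local estimates, and Section~\ref{sec:general} proves Theorem~\ref{thm:size}. Theorem~\ref{thm:test} and Corollary~\ref{cor:iterated} are proved in Section~\ref{sec:main}, and Corollary~\ref{cor:density} and Theorem~\ref{thm:square} in Section~\ref{sec:endpoint}.

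\section{Profiles and contact estimates}\label{sec:contact}

The variables $t\in(0,1)$, $s>0$ and $x\in\R$ are always related by $t=e^{-s}$ and $s=e^{-x}$. Then
\begin{equation}\label{eq:transfer}
\frac{\dd t}{1-t}=\frac{s}{e^s-1}\dd x.
\end{equation}
The factor $s/(e^s-1)$ is less than $1$ and tends to $1$ as $x\to\infty$. We write $|O|$ for the Lebesgue measure of a set $O$ of values of $x$.

\begin{defin}
A \emph{profile} is a function $u:\R\to\R$ of $x$ which is convex and nonincreasing as a function of $s$. For $\alpha>0$, an \emph{$\alpha$-curve} is a solution of $h''+h'=\alpha$, that is, a function $h(x)=\alpha x+B+De^{-x}$ with $B,D\in\R$.
\end{defin}

A profile $u$ is continuous and nondecreasing in $x$, and $e^xu'(x)$ is nonnegative and nondecreasing, where $u'$ is the right derivative. The basic example is
\[
m(x)=\log\mu(f,t)=\max_{k\geq0}\bigl(\log|a_k|-ks\bigr).
\]

\subsection{The comparison functions}

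Fix $0<\eps\leq1$ and put
\[
q=1+\eps,\qquad d(\alpha)=\frac{12}{\eps\sqrt\alpha}.
\]
Given $\alpha>0$, write $d=d(\alpha)$ and $\chi(v,w)=\alpha w+v(e^{-w}-1)$. For an $\alpha$-curve $h$ with parameters $B,D$, and all real $\kappa,w$, we have
\begin{equation}\label{eq:shift}
h(x+w)+\kappa e^{-x-w}=h(x)+\kappa s+\chi\bigl((\kappa+D)s,w\bigr).
\end{equation}
Define
\[
\gamma(v)=\min_{w\in\R}e^{\chi(v,w)}=\Bigl(\frac v\alpha\Bigr)^\alpha e^{\alpha-v}\quad(v>0),
\qquad H(v)=\min_{|w|\leq d}e^{\chi(v,w)}\quad(v\in\R).
\]
The function $\gamma$ is unimodal, with maximum $\gamma(\alpha)=1$ and integral $\Lambda(\alpha)$. The first minimum is attained at $w=\log(v/\alpha)$. Hence $H\geq\gamma$ on $(0,\infty)$, with equality on $W=[\alpha e^{-d},\alpha e^d]$.

\begin{lem}\label{lem:gamma}
The function $\Lambda$ is an increasing homeomorphism of $(0,\infty)$ onto $(1,\infty)$. For every $\alpha>0$,
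\[
\int_\R H(v)\dd v\leq\Lambda(q\alpha)\qquad\text{and}\qquad\int_W\gamma(v)\dd v\geq\Lambda(\alpha/q).
\]
\end{lem}

\begin{proof}
The function $\psi=\Gamma'/\Gamma$ is concave, so $\psi(\alpha+1)\geq\int_{\alpha+1/2}^{\alpha+3/2}\psi=\log(\alpha+\frac12)$. Therefore
\[
\frac{\Lambda'(\alpha)}{\Lambda(\alpha)}=\psi(\alpha+1)-\log\alpha\geq\log\Bigl(1+\frac1{2\alpha}\Bigr)\geq\frac1{2\alpha+1}.
\]
Since $\Lambda(0+)=1$, we get $\Lambda(\alpha)\geq\sqrt{2\alpha+1}$ and $\Lambda'(\alpha)\geq1/\sqrt{2\alpha+1}$. This proves the first assertion. With $\alpha_*=\min\{\alpha,\sqrt\alpha\}$, it also gives
\[
\Lambda(q\alpha)-\Lambda(\alpha)\geq\frac{\eps\alpha}{\sqrt{4\alpha+1}}\geq\frac{\eps\alpha_*}4,
\qquad
\Lambda(\alpha)-\Lambda(\alpha/q)\geq\frac{\eps\alpha}{2\sqrt{2\alpha+1}}\geq\frac{\eps\alpha_*}4.
\]
Both remaining assertions will follow once we show that $\int_{\R\setminus W}H\leq\eps\alpha_*/4$.

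Take $w=-d$ for $v<\alpha e^{-d}$ and $w=d$ for $v>\alpha e^d$. As $\chi$ is affine in $v$, we obtain
\[
\int_{\R\setminus W}H\leq\frac{\gamma(\alpha e^{-d})}{e^d-1}+\frac{\gamma(\alpha e^d)}{1-e^{-d}}
\leq\frac2{e^d-1}+e^{-\alpha(e^d-1-d)}.
\]
Put $K=12/\eps$, so that $d=K/\sqrt\alpha$ and $K\geq12$. The first term on the right is at most $\min\{2/d,4/d^2\}\leq2\alpha_*/K$. By $e^{-y}\leq1/y$, the second is at most $\min\{6/(\alpha d^3),24/(\alpha d^4)\}\leq\alpha_*/K$. The sum is at most $3\alpha_*/K=\eps\alpha_*/4$.
\end{proof}

\subsection{An upper bound at points of contact}

\begin{lem}\label{lem:contact}
Suppose that an $\alpha$-curve $h$ satisfies $h\geq m$ on $[x-d(\alpha),x+d(\alpha)]$ and $h(x)=m(x)$. Then $M(f,t)\leq\Lambda(q\alpha)A(t)$.
\end{lem}

\begin{proof}
Let $\kappa\geq0$ be real and $k=\lfloor\kappa\rfloor$. For $|w|\leq d$,
\[
\log|a_k|\leq m(x+w)+ke^{-x-w}\leq h(x+w)+\kappa e^{-x-w}.
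\]
By \eqref{eq:shift}, this gives $|a_{\lfloor\kappa\rfloor}|e^{-\kappa s}\leq\mu(f,t)H((\kappa+D)s)$. Integration over $\kappa>0$ yields
\[
\frac{1-t}s\sum_{k\geq0}|a_k|t^k\leq\frac{\mu(f,t)}s\int_\R H(v)\dd v.
\]
Now use $M(f,t)\leq\sum|a_k|t^k$ and Lemma~\ref{lem:gamma}.
\end{proof}

\subsection{A power series attached to a profile}

Let $a\in\R$, and let $V\geq0$ be measurable, locally bounded, and zero near $-\infty$. Put
\begin{equation}\label{eq:profile}
u(x)=a+\int_{-\infty}^x(1-e^{\xi-x})V(\xi)\dd\xi.
\end{equation}
Then $e^xu'(x)=\int_{-\infty}^xe^\xi V(\xi)\dd\xi$. So $u$ is a $C^1$ profile, and $u''+u'=V$ almost everywhere. Define
\[
f_u(z)=\sum_{k\geq0}b_kz^k,\qquad\text{where}\qquad\log b_k=\inf_{\xi\in\R}\bigl(u(\xi)+ke^{-\xi}\bigr).
\]

\begin{lem}\label{lem:example}
The function $f=f_u$ is analytic in $\D$, has positive coefficients, and satisfies $a\leq\log\mu(f,t)\leq u(x)$ for all $t$. Moreover:
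\begin{enumerate}
\item[(i)] if $V\geq\alpha$ on $[x-d(\alpha),x+d(\alpha)]$, then $M(f,t)\geq(1-2s)\Lambda(\alpha/q)A(t)$;
\item[(ii)] if $x\geq3$ and $V\geq\alpha\geq1$ on $[x,\infty)$, then $M(f,t)\geq\sqrt\alpha\,A(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertions follow from $b_k\geq e^a$ and $b_kt^k\leq e^{u(x)}$. For (i) and (ii), let $h$ be the $\alpha$-curve with $h(x)=u(x)$ and $h'(x)=u'(x)$. Note that
\[
e^\xi h'(\xi)=\alpha e^\xi-D,\qquad e^\xi(u-h)'(\xi)=\int_x^\xi e^\eta(V(\eta)-\alpha)\dd\eta.
\]
Put $v_k=(k+D)s$ for $k\in\mathbb Z$. Let $Z=W$ in case (i) and $Z=[\alpha,\infty)$ in case (ii). We claim that
\begin{equation}\label{eq:lower_terms}
k\geq0\quad\text{and}\quad b_kt^k\geq e^{u(x)}\gamma(v_k),\qquad\text{whenever } v_k\in Z.
\end{equation}

In case (i), we have $u'\leq h'$ on $[x-d,x]$ and $u'\geq h'$ on $[x,x+d]$, so $u\geq h$ on $[x-d,x+d]$. The condition $v_k\in W$ gives
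\[
0\leq e^{x-d}u'(x-d)\leq e^{x-d}h'(x-d)\leq k\leq e^{x+d}h'(x+d)\leq e^{x+d}u'(x+d).
\]
Since $e^\xi u'(\xi)$ is nondecreasing, the infimum defining $b_k$ may be restricted to $[x-d,x+d]$. In case (ii), we have $u\geq h$ on $[x,\infty)$. The condition $v_k\geq\alpha$ means $k\geq e^xu'(x)\geq0$, so the infimum may be restricted to $[x,\infty)$. In both cases $\log b_k\geq\inf_\xi(h(\xi)+ke^{-\xi})$, and \eqref{eq:shift} gives \eqref{eq:lower_terms}.

For $0<c<1$, the set $\{v\in Z:\gamma(v)>c\}$ is a bounded interval. An interval of length $l$ contains at least $l/s-1$ of the points $v_k$. Integrating over $c$, we find that $s\sum_{v_k\in Z}\gamma(v_k)\geq\int_Z\gamma-s$.

In case (i), $\int_Z\gamma\geq\Lambda(\alpha/q)>1$. In case (ii), $\gamma(\alpha+v)\geq e^{-v^2/(2\alpha)}$ for $v\geq0$, so $\int_Z\gamma\geq\sqrt{\pi\alpha/2}>1$. We may assume $s<1/2$. Since $(1-t)/s\geq1-s/2$, we conclude that
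\[
\frac{M(f,t)}{A(t)}\geq(1-t)f(t)e^{-u(x)}\geq\frac{1-t}s\Bigl(\int_Z\gamma-s\Bigr)\geq(1-2s)\int_Z\gamma.
\]
This proves (i). It proves (ii) because $(1-2e^{-3})\sqrt{\pi/2}>1$.
\end{proof}

\section{The differential equation and the general estimate}\label{sec:general}

In this section $g$ is continuous, positive and nondecreasing on $[a,\infty)$. Problem \eqref{eq:ode} is equivalent to $y=\mathcal Ky$, where
\[
\mathcal Ky(\tau)=a+\int_0^\tau(1-e^{\theta-\tau})\,g(y(\theta))\dd\theta.
\]
A local solution exists by Peano's theorem. Every solution has $y'(\tau)=\int_0^\tau e^{\theta-\tau}g(y(\theta))\dd\theta\geq g(a)(1-e^{-\tau})$, so a maximal solution increases strictly to $\infty$. The velocity $p=y'$, regarded as a function of $y$, satisfies
\begin{equation}\label{eq:velocity}
pp'+p=g,\qquad p(a)=0.
\end{equation}
For two such velocities, $(p_1^2-p_2^2)^2$ is nonincreasing by \eqref{eq:velocity}, and hence zero. Thus the solution is unique, and $T_g(a,b)=\int_a^b\mathrm dy/p(y)$.

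\begin{lem}\label{lem:time}
Put $I(a,b)=\int_a^b\bigl(2\int_a^yg\bigr)^{-1/2}\dd y$. Then
\begin{equation}\label{eq:time}
I(a,b)\leq T_g(a,b)\leq I(a,b)+\int_a^b\frac{\dd y}{g(y)}.
\end{equation}
If $\int^\infty\mathrm dy/\sqrt{yg(y)}<\infty$, then $T_g(a,\infty)$ is finite, and $T_g(a,\infty)\sim I(a,\infty)$ as $a\to\infty$.
\end{lem}

\begin{proof}
It suffices to prove \eqref{eq:time} for finite $b$. Let $P(y)=(2\int_a^yg)^{1/2}$. By \eqref{eq:velocity} we have $p\leq P$, which gives the lower bound. Also $1/p=1/g+p'/g$ and $1/P=P'/g$. The upper bound therefore follows from
\[
\int_a^b\frac{(P-p)'}g\dd y=\frac{P(b)-p(b)}{g(b)}+\int_a^b(P-p)\dd(-1/g)\geq0.
\]
Now assume the integral condition. Since $P(y)^2\geq(y-a)\,g(\frac{y+a}2)$, the integral $I(a,\infty)$ is finite. By monotonicity, $\sqrt{y/g(y)}\leq2\int_{y/2}^y\mathrm dz/\sqrt{zg(z)}\to0$, so $1/g(y)=o(1/\sqrt{yg(y)})$. For $a\geq0$ we have $P(y)^2\leq2yg(y)$. Hence $\int_a^\infty\mathrm dy/g(y)$ is finite, and it is $o(I(a,\infty))$ as $a\to\infty$.
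\end{proof}

The next lemma takes the place of the usual growth lemma. It says that one cannot gain time by switching the force $g$ on and off.

\begin{lem}\label{lem:comparison}
Let $u$ be a profile and $\lambda\geq1$. Let $O$ be a bounded open set on which $u$ is $C^2$ and satisfies $a\leq u<b$ and $u''+u'\geq g(u)/\lambda$. Then $|O|\leq\lambda T_g(a,b)$.
\end{lem}

\begin{proof}
Assume that $O$ is nonempty, and write $O_x=O\cap(-\infty,x)$. The function $e^xu'(x)$ is nonnegative and nondecreasing, and its derivative on $O$ is at least $e^xg(u)/\lambda$. So $e^xu'(x)\geq\lambda^{-1}\int_{O_x}e^\xi g(u(\xi))\dd\xi$. A second integration gives
\[
u(x)\geq a+\frac1\lambda\int_{O_x}(1-e^{\xi-x})\,g(u(\xi))\dd\xi,\qquad\text{for } x\geq\inf O.
\]
For $0<\tau<|O|/\lambda$, let $X(\tau)$ be the least $x$ with $|O_x|=\lambda\tau$. The map $X$ takes values in $\overline O$ and carries Lebesgue measure to $\lambda^{-1}\mathbf 1_O\dd x$. Moreover $X(\tau)-X(\theta)\geq\tau-\theta$ for $\theta<\tau$. Consequently the bounded function $z=u\circ X$ satisfies $a\leq z\leq b$ and $z\geq\mathcal Kz$.

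The operator $\mathcal K$ preserves order. Its iterates on the constant function $a$ therefore increase and stay below $z$. By monotone convergence their limit solves $y=\mathcal Ky$ on $(0,|O|/\lambda)$. Thus the solution of \eqref{eq:ode} exists and does not exceed $b$ on this interval, which means that $|O|/\lambda\leq T_g(a,b)$.
\end{proof}

For finite $b$, take $O=(0,T_g(a,b))$ and the profile \eqref{eq:profile} with $V=g(y)\mathbf 1_O$, where $y$ solves \eqref{eq:ode}. Lemma~\ref{lem:comparison}, with $\lambda g$ in place of $g$, then gives
\begin{equation}\label{eq:scaling}
T_g(a,b)\leq\lambda\,T_{\lambda g}(a,b),\qquad\text{for }\lambda\geq1.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
Put $\alpha_j=q^jg(a)$ for $j\geq-1$. Then
\begin{equation}\label{eq:ends}
\sum_{j\geq-1}2d(\alpha_j)=\frac{24\,q(\sqrt q+1)}{\eps^2\sqrt{g(a)}}\leq\frac{120}{\eps^2\sqrt{g(a)}}.
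\end{equation}

\emph{The upper bound.} Fix $f$ and a compact interval $J$ on which $a\leq m<b$. By \eqref{eq:transfer}, it is enough to bound the Lebesgue measure of
\[
F=\{x\in J:M(f,t)>A(t)\Lambda(g(m(x)))\}
\]
by the right-hand side of \eqref{eq:size}. Split $J$ into the finitely many intervals
\[
J_j=\{x\in J:\alpha_j\leq g(m(x))<\alpha_{j+1}\},\qquad j\geq0,
\]
and ignore those of length zero. On $\overline{J_j}$, regard $m(x)-\alpha_{j-1}x$ as a function of $s$, and let $c_j(s)$ be its least concave majorant. Put $u(x)=c_j(s)+\alpha_{j-1}x$ on $\overline{J_j}$, and $u=m$ elsewhere.

The least concave majorant of a continuous function on a compact interval is continuous, agrees with the function at the endpoints, and is affine on each interval where the two differ. Hence $u$ is well defined and continuous, and $u\geq m$. Each component of the bounded open set $O=\{u>m\}$ lies in some $J_j$, and on it $u$ is an $\alpha_{j-1}$-curve.

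Let $x\in J_j\setminus O$ be at distance more than $d(\alpha_{j-1})$ from the ends of $J_j$. A supporting line of $c_j$ at $s$ gives an $\alpha_{j-1}$-curve $h$ with $h\geq m$ on $J_j$ and $h(x)=m(x)$. By Lemma~\ref{lem:contact},
\[
M(f,t)\leq\Lambda(\alpha_j)A(t)\leq\Lambda(g(m(x)))A(t),
\]
so $x\notin F$. Thus $|F\setminus O|$ is at most the sum in \eqref{eq:ends}.

We next check that $u$ is a profile. Replace $m$ by $u$ on just one component of $O$. The inserted piece is convex in $s$, lies above $m$, and meets $m$ at both ends. The one-sided derivatives at the two junctions therefore stay in the right order, and the resulting function is convex in $s$. As the supremum of $m$ and of all these functions, $u$ is convex in $s$. It equals $m$ for large $s$, so it is nonincreasing in $s$.

In particular, on $J_j$ the function $u$ lies between the values of $m$ at the ends of $J_j$. Hence $a\leq u<b$ and $g(u)\leq\alpha_{j+1}$ there. On $O\cap J_j$ we get $u''+u'=\alpha_{j-1}\geq g(u)/q^2$. Lemma~\ref{lem:comparison} gives $|O|\leq q^2T_g(a,b)$, and the upper bound follows.
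\smallskip

\emph{The lower bound.} We may assume that $b$ is finite, since $S_g(a,b)$ is nondecreasing in $b$ and $T_g(a,b)\to T_g(a,\infty)$. Let $y$ solve \eqref{eq:ode} with $q^3g$ in place of $g$, and put $T=T_{q^3g}(a,b)$. By \eqref{eq:scaling}, $T\geq q^{-3}T_g(a,b)$.

Given $x_0$, let $V(x)=q^3g(y(x-x_0))$ on $J=[x_0,x_0+T)$ and $V=0$ elsewhere. The profile \eqref{eq:profile} equals $y(x-x_0)$ on $J$. For $f=f_u$ we thus have $a\leq\log\mu(f,t)\leq u(x)<b$ on $J$. Split $J$ into the intervals $J_j=\{x\in J:\alpha_j\leq g(u(x))<\alpha_{j+1}\}$. Only finitely many indices $j$ occur, and they do not depend on $x_0$.

On $J_j$ we have $V\geq\alpha_{j+3}$. If $x_0$ is large and $x\in J_j$ is at distance more than $d(\alpha_{j+3})$ from the ends of $J_j$, then Lemma~\ref{lem:example}(i) gives
\[
\frac{M(f,t)}{A(t)}\geq(1-2e^{-x_0})\Lambda(\alpha_{j+2})>\Lambda(\alpha_{j+1})\geq\Lambda\bigl(g(\log\mu(f,t))\bigr).
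\]
By \eqref{eq:ends}, these points form a set of measure at least $T-120\,\eps^{-2}g(a)^{-1/2}$. Let $x_0\to\infty$ and use \eqref{eq:transfer}.
\end{proof}

\begin{remark*}[The error term]
For large $g(a)$, a term of order $g(a)^{-1/2}$ is needed in the upper bound. Put $\lambda=\Lambda(g(a))$ and take $f(z)=e^a\sum_{k\leq N}(z/r)^k$ with $0<r<1$. For $t<r$ we have $\log\mu(f,t)=a$, and $M(f,t)/A(t)$ increases to $r(1-t)/(r-t)$ as $N\to\infty$. For $r$ near $1$, this limit exceeds $\lambda$ on a set of logarithmic measure $\log(\lambda/(\lambda-r))$. Hence $S_g(a,b)\geq1/\lambda$ for every $b>a$, whereas $T_g(a,b)\to0$ as $b\downarrow a$.
\end{remark*}

\section{Proof of the integral test and the iterated-logarithm estimate}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
(a) For an integer $j\geq1$ put $g(y)=j^{-2}\int_{y-1}^y\Phi^2$. This function is continuous and nondecreasing, and $\Phi(y-1)\leq j\sqrt{g(y)}\leq\Phi(y)$. Thus $\int^\infty\mathrm dy/\sqrt{yg(y)}<\infty$, and in particular $g\to\infty$. By Stirling's formula we can choose $a$ so that $\Lambda(g(y))\leq3\Phi(y)/j$ for $y\geq a$.

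Lemma~\ref{lem:time} and Theorem~\ref{thm:size} give $S_g(a,\infty)<\infty$. Since $\mu(f,t)\to\infty$, it follows that
\[
M(f,t)\leq\frac3j\,A(t)\,\Phi(\log\mu(f,t))
\]
outside a set $E_j$ of finite logarithmic measure. Choose $r_j<1$ with $\ell(E_j\cap[r_j,1))\leq2^{-j}$. The set $E=\bigcup_j(E_j\cap[r_j,1))$ has the required properties.
\smallskip

(b) Replacing $\Phi(y)$ by a large multiple of $\int_y^{y+1}\Phi$, we may assume that $\Phi$ is continuous and $\Phi\geq1$. The integral \eqref{eq:test} still diverges. Choose a continuous nondecreasing function $\omega_1$ on $[3,\infty)$ with $\omega_1(x)\geq\max\{\omega(t),x\}$. Let $u$ be a maximal solution, to the right of $3$, of
\[
u''+u'=V,\qquad V(x)=\omega_1(x)^2\,\Phi(2u(x))^2,\qquad u(3)=y_0,\quad u'(3)=0.
\]
Then $u$ is increasing. For $x\leq X$ we have $u''\leq\omega_1(X)^2\Phi(2u)^2$. Multiplying by $u'$ and integrating, we obtain
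\[
u'\leq\omega_1(X)\sqrt{2u}\;\Phi(2u).
\]
As \eqref{eq:test} diverges, $u$ and $u'$ stay bounded on bounded intervals. So $u$ exists on $[3,\infty)$. Extended by $u=y_0$ and $V=0$ for $x<3$, it has the form \eqref{eq:profile}.

On $[3,\infty)$ the function $V$ is nondecreasing and $V(x)\geq x^2$. Lemma~\ref{lem:example}(ii), with $\alpha=V(x)$, shows that $f=f_u$ satisfies
\[
M(f,t)\geq\omega_1(x)\,\Phi(2u(x))\,A(t),\qquad\text{for every } x\geq3.
\]
In particular $M(f,t)/A(t)\to\infty$, so the coefficients are unbounded. Finally, $u'(x)\to\infty$ because $V(x)\to\infty$. Hence $y_0\leq\log A(t)\leq u(x)+x+1\leq2u(x)$ for large $x$, and (b) follows.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:iterated}]
For large $y$ put
\[
L(y)=\Biggl(\prod_{j=1}^{n-2}\log_jy\Biggr)(\log_{n-1}y)^{1+\delta},\qquad
g(y)=\Lambda^{-1}\bigl(C\sqrt y\,L(y)\bigr)\sim\frac{C^2}{2\pi}\,yL(y)^2.
\]
The supremum in the statement is $S_g(a,\infty)$ with $a=\log Y$. Since $yL'(y)/L(y)\to0$, the derivative of $(y^2-a^2)L(y)^2$ is $(2+o(1))yL(y)^2$ as $a\to\infty$, uniformly for $y\geq a$. With the same uniformity,
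\[
2\int_a^yg=(1+o(1))\,\frac{C^2}{2\pi}\,(y^2-a^2)L(y)^2.
\]
We now use Lemma~\ref{lem:time} and the identity $\int_a^\infty\bigl((y^2-a^2)^{-1/2}-y^{-1}\bigr)\dd y=\log2$. They give
\[
T_g(a,\infty)\sim\frac{\sqrt{2\pi}}C\left(\int_a^\infty\frac{\dd y}{yL(y)}+O\Bigl(\frac1{L(a)}\Bigr)\right)
\sim\frac{\sqrt{2\pi}}{C\,\delta\,(\log_{n-1}a)^\delta}.
\]
In particular $T_g(a,\infty)\sqrt{g(a)}\to\infty$, so $S_g(a,\infty)\sim T_g(a,\infty)$ by Theorem~\ref{thm:size}.
\end{proof}

\begin{remark*}[The exceptional set in \eqref{eq:macia}]
Let $E$ be the set where \eqref{eq:macia} fails, for any fixed $C>0$. Apply Corollary~\ref{cor:iterated} to $f/(1-r)$ with $Y=A(r)$. This multiple of $f$ has the same ratio $M/A$, and for $t\geq r$ its maximum term lies between $A(r)$ and $A(t)$. Therefore
\[
\ell(E\cap[r,1))\leq\frac{\sqrt{2\pi}+o(1)}{C\,\delta\,(\log_nA(r))^\delta},\qquad\text{as } r\uparrow1.
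\]
\end{remark*}

\section{The endpoint and an estimate without exceptional set}\label{sec:endpoint}

\subsection{Functions of restricted growth}

\begin{proof}[Proof of Corollary~\ref{cor:density}]
Let $E$ be the set where the inequality in question fails, and put $b=\log\mu(f,r)+1$.

For (a), take $g\equiv\beta$ and $a=\log\mu(f,1/2)$. The solution of \eqref{eq:ode} is $a+\beta(\tau-1+e^{-\tau})$, so $T_g(a,b)\leq(b-a)/\beta+1$.

For (b), fix $0<\beta_0<\beta$ and take $g(y)=\beta_0(\beta_0+1)y$. Choose $a>0$ so that $\Lambda(g(y))\leq\sqrt{2\pi\beta(\beta+1)y}$ for $y\geq a$. The solution of \eqref{eq:ode} is
\[
y(\tau)=\frac a{2\beta_0+1}\Bigl((\beta_0+1)e^{\beta_0\tau}+\beta_0e^{-(\beta_0+1)\tau}\Bigr),
\]
so $T_g(a,b)\leq\beta_0^{-1}\log(2b/a)$.

In both cases Theorem~\ref{thm:size} gives $\ell(E\cap(0,r])\leq(1+\eps)^2T_g(a,b)+O(1)$ as $r\uparrow1$. Divide by $\log(1/(1-r))$, let $r\uparrow1$, and then let $\eps\downarrow0$ and $\beta_0\uparrow\beta$. This proves the two density bounds.
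\smallskip

For sharpness we may assume $\rho>0$. Fix $\beta_1>\beta$ and put $\theta=\rho/\beta_1$. The set $G=\bigcup_{j\geq1}[j^2,j^2+2\theta j]$ has density $\theta$ in $(0,\infty)$. By \eqref{eq:transfer}, density in $x$ agrees with logarithmic density in $t$. Since $\beta_1$ may be taken close to $\beta$, it suffices to make each inequality fail on a subset of $G$ of density $\theta$.

Let $v$ be the profile \eqref{eq:profile} with $a=0$ and $V=\beta_1\mathbf 1_G$. Then $0\leq v'\leq\beta_1$ and $v(x)=\int_{-\infty}^xV-v'(x)\sim\rho x$. So $f_v$ satisfies the hypothesis of (a). Choose $\eps$ with $\beta_1/q>\beta$. By Lemma~\ref{lem:example}(i), the inequality in (a) fails at all large $x\in G$ whose distance from the boundary of $G$ exceeds $d(\beta_1)$.

For (b), take $u=e^v$. It has the form \eqref{eq:profile} with $a=1$ and $V=u\,(\beta_1\mathbf 1_G+v'^2)$. Fix $\beta<\beta_2<\beta_1$, and choose $\eps$ with $\beta_2(\beta_2+1)>q\beta(\beta+1)$. Let
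\[
j^2+\sqrt j\leq x\leq j^2+2\theta j-1,\qquad\alpha=\beta_2(\beta_2+1)u(x).
\]
As $j\to\infty$ we have $d(\alpha)\to0$. Hence, uniformly for $|\xi-x|\leq d(\alpha)$, we have $\xi\in G$, $u(\xi)/u(x)\to1$, and $v'(\xi)\geq\beta_1(1-e^{j^2-\xi})\to\beta_1$. For large $j$ it follows that $V\geq\alpha$ on this interval, and Lemma~\ref{lem:example}(i) gives
\[
\frac{M(f_u,t)}{A(t)}\geq(1-o(1))\sqrt{2\pi\alpha/q}>\sqrt{2\pi\beta(\beta+1)u(x)}\geq\sqrt{2\pi\beta(\beta+1)\log\mu(f_u,t)}.
\]
These points have density $\theta$. The ratio $M/A$ is unbounded as $t\uparrow1$, so the coefficients are unbounded. Finally $\log_2\mu(f_u,t)\leq v(x)\sim\rho x$, as required.
\end{proof}

For $\rho=1$ and $\beta\downarrow1$, the constant in (b) tends to $2\sqrt\pi$. This is the value computed in \cite[Prop.~5.1]{Macia} for $\sum e^{\sqrt k}z^k$, which is therefore extremal among functions of order one.

\subsection{A mean-square inequality}

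With an unspecified constant, an estimate like the next one can be obtained by integrating a variance bound of Rosenbloom's type. To reach $2\pi$ we follow a quadratic form along the graph of the central index.

\begin{propo}\label{prop:polynomial}
If $P$ is a polynomial of degree $n\geq0$ with nonnegative coefficients, then
\[
\int_0^\infty\left(\frac{P(t)}{\mu(P,t)}-1\right)^2\frac{\dd t}t\leq2\pi n.
\]
\end{propo}

\begin{proof}
Monomials give zero. After dividing by a power of $z$, we may thus assume that $P(z)=\sum_{k=0}^na_kz^k$ with $a_0a_n>0$ and $n\geq1$. Let $c$ be the least concave function on $[0,n]$ with $c(k)\geq\log a_k$ for all $k$. For $\sigma\in\R$ put
\[
w_\sigma(v)=\frac{e^{c(v)+\sigma v}}{\mu(P,e^\sigma)}\quad(0\leq v\leq n),\qquad N(\sigma)=\int_0^nw_\sigma(v)\dd v.
\]
The function $w_\sigma$ is unimodal and takes its maximum value $1$ at $\nu=\nu(P,e^\sigma)$. Hence
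\[
N(\sigma)\geq\sum_{k\neq\nu}w_\sigma(k)\geq\frac{P(e^\sigma)}{\mu(P,e^\sigma)}-1\geq0.
\]
It suffices to show that $\int_\R N(\sigma)^2\dd\sigma\leq2\pi n$.

For $\eps>0$ put $\Delta=\xi^2+\eta^2+\eps^2$ and $B(\xi,\eta)=(\xi+\eta)/\Delta$. Then
\begin{equation}\label{eq:kernel}
(\partial_\xi+\partial_\eta)B=\frac{2\eps^2}{\Delta^2}-\frac{4\xi\eta}{\Delta^2},\qquad
(\xi+\eta)B=\frac{\xi^2+\eta^2}\Delta+\frac{2\xi\eta}\Delta.
\end{equation}
For $j=1,2$, the kernel
\[
\frac{\xi\eta}{\Delta^j}=\int_0^\infty\tau^{j-1}e^{-\tau\eps^2}\,\bigl(\xi e^{-\tau\xi^2}\bigr)\bigl(\eta e^{-\tau\eta^2}\bigr)\dd\tau
\]
is positive semidefinite. Consider the continuous function
\[
Q(\kappa,\sigma)=\int_0^n\!\!\int_0^nB(v_1-\kappa,v_2-\kappa)\,w_\sigma(v_1)w_\sigma(v_2)\dd v_1\dd v_2.
\]
The first identity in \eqref{eq:kernel}, together with $0<w_\sigma\leq1$, gives
\begin{equation}\label{eq:Qk}
\partial_\kappa Q(\kappa,\sigma)\geq-\iint_{\R^2}\frac{2\eps^2}{\Delta^2}\dd\xi\dd\eta=-2\pi.
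\end{equation}
On an open interval of values of $\sigma$ where $\nu$ is constant, we have $\partial_\sigma w_\sigma(v)=(v-\nu)w_\sigma(v)$. With $\xi=v_1-\nu$ and $\eta=v_2-\nu$, the second identity in \eqref{eq:kernel} gives there
\begin{equation}\label{eq:Qs}
\partial_\sigma Q(\nu,\sigma)\geq F_\eps(\sigma):=\int_0^n\!\!\int_0^n\frac{\xi^2+\eta^2}\Delta\,w_\sigma(v_1)w_\sigma(v_2)\dd v_1\dd v_2.
\end{equation}

The central index is a nondecreasing step function of $\sigma$. For large $\sigma_0$ it equals $0$ at $-\sigma_0$ and $n$ at $\sigma_0$. Travel from $(0,-\sigma_0)$ to $(n,\sigma_0)$ along its graph, with the jumps filled in. Use \eqref{eq:Qk} on the jumps, whose total length is $n$, and \eqref{eq:Qs} between them. The result is
\[
Q(n,\sigma_0)-Q(0,-\sigma_0)\geq\int_{-\sigma_0}^{\sigma_0}F_\eps(\sigma)\dd\sigma-2\pi n.
\]
The sign of $B$ shows that $Q(n,\sigma_0)\leq0\leq Q(0,-\sigma_0)$. So $\int_\R F_\eps\leq2\pi n$. Since $F_\eps$ increases to $N^2$ as $\eps\downarrow0$, monotone convergence completes the proof.
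\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
We split the series at $n=\nu(f,r)$, a device that goes back to Valiron \cite{Valiron}. For $t<r$ and $k>n$ we have $|a_k|t^k\leq|a_n|t^n(t/r)^{k-n}$. Hence $P(z)=\sum_{k\leq n}|a_k|z^k$ satisfies $\mu(P,t)=\mu(f,t)$ for $t<r$, and
\[
\frac{M(f,t)}{\mu(f,t)}\leq\frac{P(t)}{\mu(P,t)}+\frac t{r-t}=\left(\frac{P(t)}{\mu(P,t)}-1\right)+\frac r{r-t}.
\]
Now \eqref{eq:square} follows from Proposition~\ref{prop:polynomial}.

For $f(z)=e^z$ we have $\nu(f,r)=\lfloor r\rfloor$, and Stirling's formula gives $M(f,t)/\mu(f,t)\sim\sqrt{2\pi t}$ as $t\to\infty$. For fixed $0<\theta<1$, the range $t\leq\theta r$ thus contributes $(2\pi\theta+o(1))r$ to the integral as $r\to\infty$. So $2\pi$ cannot be decreased. The functions $e^{Kz}$, with $K\to\infty$, show the same for each fixed $r$ and $R$.
\end{proof}

\end{document}
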